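# Touchdown versus gradient blow-up in the free boundary model of electrostatic MEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Laurençot and Walker conjectured that every finite-time singularity of the free boundary model for an electrostatically actuated membrane is a touchdown on the ground plate. We show that the answer depends on λε², where λ is the voltage parameter and ε is the aspect ratio. If λε² ≤ 1/2, the conjecture holds for all initial data. This gives the first proof that touchdown occurs in the model. If λε² ≥ 2, the conjecture is false. For an open set of even initial data, the slope blows up self-similarly at the clamped ends while the membrane stays a positive distance from the plate.

## 1. Introduction

The deflection $u$ of the membrane and the electrostatic potential $\psi$ satisfy

$$
\begin{aligned}
&u_t-u_{xx}=-\lambda\,(\varepsilon^2\psi_x^2+\psi_z^2)(t,x,u(t,x)),\qquad u(t,\pm1)=0,\qquad u(0)=u^0,\\
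&\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\{|x|<1,\ -1<z<u(t,x)\},\qquad \psi=\frac{1+z}{1+u}\ \text{ on the boundary.}
\end{aligned}\tag{1.1}
$$

This is the model of [1]. It is the small-deformation version of the model in [2]. We fix $q\in(2,\infty)$. Initial data belong to $W^2_q(-1,1)$, vanish at $\pm1$, and satisfy $u^0>-1$.

### Previous results

We use two known facts.

**(K1)** [1, Theorem 1.1] There is a unique maximal solution $u\in C^1([0,T_m),L_q)\cap C([0,T_m),W^2_q)$ with $u>-1$. It is even if $u^0$ is even. If $T_m<\infty$, then $\inf u=-1$ or $\|u(t)\|_{W^2_q}$ is unbounded.

**(K2)** For large λ one has $T_m<\infty$ [1, 6]. By the proof of [6, Theorem 1.1], it suffices that $u^0\le0$ and
$$\lambda>\lambda^*(\varepsilon):=\Big(1+\frac{\pi^2\varepsilon^2}{2}\Big)^2\Big(1+\frac{\pi^2(1+\varepsilon^2)}{4}\Big)^2 .$$

The model is meant to describe the pull-in instability, that is, *touchdown*: $\min u(t)\to-1$ as $t\to T_m$. For ε = 0 this is well understood [8]. For ε > 0, the authors of [1] state that they "strongly believe" that touchdown occurs whenever $T_m<\infty$.

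Laurençot and Walker proved the corresponding statement when a fourth-order bending term is added [4, 7]. In [7] they record that the question is open for (1.1). For the curvature model of [2], finite-time singularities were obtained in [3], again without identifying their nature. See [5] for a survey. To my knowledge, no solution of (1.1) with ε > 0 was known to touch down, and none was known to become singular in any other way.

### New results

**Theorem A.** *Let $\lambda,\varepsilon>0$ and suppose $T_m<\infty$.*

*(a) Either $\liminf_{t\to T_m}\min_xu=-1$, or*
$$\limsup_{t\to T_m,\ |x|\to1}\,(-u(t,x))\ge\frac1{2\lambda\varepsilon^2}.$$

*(b) If $\lambda\varepsilon^2\le\frac12$, then $\lim_{t\to T_m}\min_xu(t,x)=-1$.*

Together with (K2), this gives:

**Corollary.** *If $\lambda^*(\varepsilon)<\lambda\le1/(2\varepsilon^2)$, every solution with $u^0\le0$ touches down in finite time. This holds, for example, if $\varepsilon\le1/10$ and $14\le\lambda\le1/(2\varepsilon^2)$.*

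The second alternative in (a) does occur. In Section 4 we construct an increasing concave solution of
$$V''-\frac\xi2V'+\frac{V^2}{\xi^2}=0\quad(\xi>0),\qquad V(0)=0,\qquad A:=V(\infty)<2 .\tag{1.2}$$

**Theorem B.** *Let $\lambda\varepsilon^2>A$, and let $A<A'<\lambda\varepsilon^2$. There is a set of even initial data, relatively open in $W^2_q$, for which $T_m<\infty$,*
$$u(t,x)\ge-\frac{A'}{\lambda\varepsilon^2}>-1\qquad\text{on }[0,T_m)\times[-1,1],$$
*and, locally uniformly in $\xi\ge0$,*
$$u\big(t,\pm(1-\xi\sqrt{T_m-t})\big)\longrightarrow-\frac{V(\xi)}{\lambda\varepsilon^2}\qquad(t\to T_m).$$
*The set contains the smooth, convex, nonpositive data $u^0=-V(k\cos\frac{\pi x}2)/(\lambda\varepsilon^2)$ for all large $k$.*

Thus, for every aspect ratio, the conjecture fails at all sufficiently high voltages.

We do not decide the range $\frac12<\lambda\varepsilon^2\le A$, or which singularity develops from $u^0=0$ when $\lambda\varepsilon^2>\frac12$. We do not treat the curvature model. Theorem B depends on the lateral boundary condition for ψ in (1.1).

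### Method

Energy estimates bound the force only in $L_1$, which just fails to bound the slope. They do give a Zygmund bound on the membrane. This keeps the field strictly less singular than at the tip of a slit, and Theorem A follows.

Near a steep clamped end, the force is formally $w^2/x^2$, where $w=-\lambda\varepsilon^2u$ and $x$ is the rescaled distance to the end. This approximation fails where $w$ is not monotone. A local maximum shields the membrane behind it, and in the limit it carries a point force. We identify the true limit problem using a convexity property of the electrostatic energy, and prove a Liouville theorem for it. Theorem B then follows by compactness and shooting.

## 2. The electrostatic force

Put $H=\lambda\varepsilon^2$ and $\ell=2\lambda\varepsilon$. Take $\lambda\varepsilon(1+x)$, $-Hz$ and $\lambda^2\varepsilon^2t$ as new variables $x,y,t$. Set $w=-Hu$ and $\varphi=H(1-\psi)$. Then (1.1) becomes
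$$w_t=w_{xx}+g\quad\text{on }(0,\ell),\qquad w=0\ \text{ at }x=0,\ell,\qquad g(x)=|\nabla\varphi(x,w(x))|^2 .\tag{2.1}$$
Here φ is harmonic in $\Omega=\{0<x<\ell,\ w(x)<y<H\}$. It vanishes on the membrane $y=w(x)$ and equals $y$ on the rest of $\partial\Omega$. We extend it by zero to $y<w(x)$. Touchdown means $\max w\to H$. From now on we write the space variable first.

Call $w\in W^2_q(0,\ell)$ *admissible* if $w(0)=w(\ell)=0$ and $\max w<H$. Write
$$\mathcal D(w)=\int_\Omega|\nabla\varphi|^2,\qquad d(x)=\min(x,\ell-x),\qquad K_s(x)=(4\pi s)^{-1/2}e^{-x^2/4s}.$$
In this section $w$ is admissible and $w\le H-\delta$. Constants may depend on $H,\ell,\delta$.

**Lemma 2.1.** *If $\|w\|_{C^{1,\alpha}}\le M$, then $\|\varphi\|_{C^{1,\beta}(\overline\Omega)}\le C$, where $\beta>0$ and $C$ also depend on $\alpha,M$. Moreover, $\varphi_y>0$ on $\overline\Omega$.*

*Proof.* Away from the corners, use Schauder estimates. At the corners on $y=H$, first reflect $\varphi-y$ oddly.

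Consider the corner at the origin. The domain lies in the sector $\{x>0,\ y>-Mx\}$, whose opening is less than π. The harmonic function $\varphi-y+w'(0)x$ is $O(r^{1+\alpha})$ on $\partial\Omega$. For small β, the barrier $r^{1+\beta}\cos((1+\beta)\vartheta)$, with ϑ measured from the bisector, shows that it is $O(r^{1+\beta})$ in Ω. Schauder estimates on dyadic annuli give the bound. The remaining corner is treated in the same way.

Finally, $\varphi_y=1$ on the closed side walls, and $\varphi_y>0$ on the membrane and the plate by Hopf's lemma. Apply the maximum principle. ∎

**Lemma 2.2.** *We have*
$$\int g\le C+4\int w_x^2,\tag{2.2}$$
$$\int\chi(x,w(x))\,g\,dx\le\int_\Omega|\nabla\chi||\nabla\varphi|^2\qquad\text{for }\chi\in C^1_c((0,\ell)\times(-\infty,H)),\tag{2.3}$$
$$\int\chi\, g\,w_x\,dx=\int_\Omega\chi'(x)(\varphi_x^2-\varphi_y^2)\qquad\text{for }\chi\in C_c^1(0,\ell).\tag{2.4}$$

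These follow from Rellich's identity. The bound (2.2) is due to [7], building on [3].

*Proof.* For a vector field $X$, the field $|\nabla\varphi|^2X-2(X\cdot\nabla\varphi)\nabla\varphi$ has divergence $|\nabla\varphi|^2\operatorname{div}X-2\nabla\varphi\cdot DX\,\nabla\varphi$. Its outward flux through the membrane is $\int g\,X\cdot(-w_x,1)\,dx$.

The choices $X=\chi e_y$ and $X=\chi(x)e_x$ give (2.3) and (2.4). The choice $X=e_y$, together with $\int_{\partial\Omega}\partial_\nu\varphi=0$, gives
$$\int g=\int_{y=H}(\varphi_y^2-2\varphi_y)+2\int\sqrt{g\,(1+w_x^2)} .$$
Comparison with $H(y-H+\delta)/\delta$ gives $0<\varphi_y\le H/\delta$ on $y=H$. Young's inequality yields (2.2). ∎

**Lemma 2.3 (convexity).** *If $w,\tilde w$ are admissible and $g$ is the force of $w$, then*
$$\int g\,(\tilde w-w)\le\mathcal D(\tilde w)-\mathcal D(w).\tag{2.5}$$

*Proof.* By Lemma 2.1, the level sets $\{\varphi=c\}$ are graphs $y=Y(x,c)$ with $Y\in C^1([0,\ell]\times[0,H])$ and $Y_c>0$. Then
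$$\mathcal D(w)=\iint\frac{1+Y_x^2}{Y_c}\,dx\,dc .$$
The integrand is convex in $(Y_x,Y_c)$, with gradient $F=-(2\varphi_x,|\nabla\varphi|^2)$. Since φ is harmonic, $F$ is divergence free in the variables $(x,c)$. Hence
$$\mathcal D(\tilde w)-\mathcal D(w)\ge\iint F\cdot\nabla(\tilde Y-Y)=\int g\,(\tilde w-w),$$
because $\tilde Y-Y$ equals $\tilde w-w$ on $c=0$ and vanishes on the other three sides. ∎

Along a solution, $g\in C([0,T_m),L_q)$. Applying (2.5) in both directions gives $\frac d{dt}\mathcal D(w)=\int gw_t$. Thus $E=\frac12\|w_x\|_2^2-\mathcal D(w)$ satisfies
$$E(t)+\int_0^t\|w_t\|_2^2=E(0).\tag{2.6}$$

**Lemma 2.4.** *Let $0<\sigma\le\ell/2$.*

*(a) If $0\le A_0<A_1$ and $w\le A_0$ on $\{d\le\sigma\}$, then $\mathcal D(w)\le A_1\|w_x\|_2^2+C(A_0,A_1)/\sigma$.*

*(b) If $w\ge-1$, then $\int_{\{d\ge\sigma\}}g\le C/\sigma$.*

A version of (a) with $3H$ in place of $A_1$ is in [7].

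*Proof.* (a) Let $N_0=\int_0^\sigma w_x^2+H^2/\sigma$, so that $w\le\sqrt{N_0x}$ on $[0,\sigma]$. Let $\chi(y)\in[0,1]$ be a cutoff equal to 1 for $y\le A_0$ and to 0 for $y\ge A_1$. Set
$$\Phi=\chi(y)\,(y-N_0x/y)_++(1-\chi(y))\,y\,(1-x/\sigma)_+$$
for $0<y\le H$, and $\Phi=0$ for $y\le0$.

This function vanishes on the membrane and equals $y$ on the left wall. Also $|\Phi_y|\le C$ and $\iint\Phi_x^2\le A_1N_0+H^3/\sigma$. Take the maximum of Φ, its analogue at the right wall, and $H(y-H+\delta)_+/\delta$. The result has the boundary values of φ, so Dirichlet's principle gives (a).

(b) Choose a smooth $\zeta$ with $0\le\zeta\le\delta/2$, supported in $\{d>\sigma/2\}$ and equal to $\delta/2$ on $\{d\ge\sigma\}$. Put
$$B=H\max\{(1-2d/\sigma)_+,\ (1-2(H-y)/\delta)_+\}.$$
Then $\min(\varphi,B)$ has the boundary values required for $w+\zeta$. Hence $\mathcal D(w+\zeta)\le\mathcal D(w)+\int_\Omega|\nabla B|^2\le\mathcal D(w)+C/\sigma$. Apply (2.5). ∎

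## 3. Proof of Theorem A

**Proposition 3.1.** *If $w\le H-\delta$ and $\|w_x\|_2$ is bounded on $[0,T_m)$, then $T_m=\infty$.*

*Proof.* Suppose $T_m<\infty$. All constants below are independent of $t<T_m$.

*Step 1: a Zygmund bound.* By (2.2), $\|g\|_1\le C$. Extend $w$ and $g$ oddly and $2\ell$-periodically. For $s\le T_m$, the first and second differences of step $h$ of the periodized heat kernel are bounded by $C\min(s^{-1/2},h/s)$ and $C\min(s^{-1/2},h^2s^{-3/2})$. Duhamel's formula gives
$$|w(x+h)-w(x)|\le Ch^{3/4},\qquad|w(x+h)+w(x-h)-2w(x)|\le Mh .\tag{3.1}$$

*Step 2: decay of the field energy.* We use Carleman's method. The underlying fact that Zygmund graphs have a thick complement is familiar from [11].

Fix $x_0$ and put $d_0=d(x_0)$. Consider discs $B_r$ centred at $(x_0,w(x_0))$ with $r\le r_1:=cd_0$. Here $c$ is so small that these discs miss the walls and the plate.

Let $\vartheta_0=\arctan(2/M)$. For $0<\vartheta<\vartheta_0$, (3.1) shows that at least one of the two points $(x_0\pm r\sin\vartheta,\ w(x_0)-r\cos\vartheta)$ lies outside Ω. So $\Omega\cap\partial B_r$ has angular measure at most $\Theta=2\pi-\vartheta_0$. For $I(r)=\int_{B_r}|\nabla\varphi|^2$, Wirtinger's inequality gives
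$$I(r)=\int_{\partial B_r}\varphi\,\partial_r\varphi\le\frac{\Theta r}{2\pi}I'(r).$$
Hence $I(r)/r^{1+\gamma}$ is nondecreasing, where $\gamma=2\pi/\Theta-1\in(0,\frac13)$.

The function $d^{3/4}$ is concave and $|w|\le Cd^{3/4}$. By comparison, $\varphi\le y+Cd^{3/4}$ in Ω, and so $\varphi\le Cd_0^{3/4}$ on $B_{r_1}$. Caccioppoli's inequality gives $I(r_1/2)\le Cd_0^{3/2}$. Therefore $I(r)\le Cd_0^{3/2}(r/d_0)^{1+\gamma}$ for $r\le r_1/2$.

*Step 3: a Morrey bound on the force.* The graph over $|x-x_0|<h$ lies in $B_{Ch^{3/4}}$. By (2.3),
$$\int_{|x-x_0|<h}g\le Cd_0^{1/2}\,(h^{3/4}/d_0)^\gamma\qquad\text{if }h\le c'd_0^{4/3}.\tag{3.2}$$
The set $\{\sigma\le d\le2\sigma\}$ is covered by $C\sigma^{-1/3}$ such intervals, each of mass at most $C\sigma^{1/2}$. Summing dyadically, we get $\int_{\{d<\sigma\}}g\le C\sigma^{1/6}$.

If $h>c'd_0^{4/3}$, the interval $|x-x_0|<h$ lies in $\{d<Ch^{3/4}\}$. Together with (3.2), this gives
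$$\int_Jg\le C|J|^\alpha\quad\text{for every interval }J,\qquad\alpha=\min(\tfrac18,\tfrac{3\gamma}4).$$

*Step 4: conclusion.* It follows that $\|\partial_x^jK_s*g\|_\infty\le Cs^{(\alpha-j-1)/2}$ for $j\le2$. So $w$ is bounded in $C^{1,\alpha/2}$. By Lemma 2.1, $g$ is bounded in a Hölder space, and hence in $W_q^\theta$ for some $0<\theta<1/q$.

The Dirichlet heat semigroup maps $W^\theta_q$ to $W^2_q$ with norm at most $Cs^{\theta/2-1}$. Thus $w$ is bounded in $W_q^2$, contradicting (K1). ∎

**Proof of Theorem A.** (a) Suppose both alternatives fail. Then there are $\delta,\sigma>0$ and $A_0<\frac12$ such that, for all $t<T_m$, we have $w\le H-\delta$ everywhere and $w\le A_0$ on $\{d\le\sigma\}$. Lemma 2.4(a) with $A_1<\frac12$ and (2.6) bound $\|w_x\|_2$. This contradicts Proposition 3.1.

(b) Let $H\le\frac12$, and suppose $\max w(t_n)\le H-2\delta$ along some sequence $t_n\to T_m$. At every time when $w\le H-\delta$, Lemma 2.4(a), (2.6) and (2.2) give $\|w_x\|_2+\|g\|_1\le C(\delta)$. As long as $w\le H-\delta$ persists after $t_n$, Duhamel's formula gives
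$$w(t)\le H-2\delta+C(\delta)\sqrt{t-t_n}.$$
For large $n$, the bound $w\le H-\delta$ therefore persists up to $T_m$. This again contradicts Proposition 3.1. ∎

## 4. The profile

If $V$ solves (1.2), then
$$S_T(x,t)=V\big(x/\sqrt{T-t}\big)$$
solves $W_t=W_{xx}+W^2/x^2$. In terms of $W/x$, this is a radial Hardy–Hénon equation in $\mathbb R^3$. Similarity solutions of such equations were studied in [9]. We prove the properties we need directly.

**Lemma 4.1.** *Problem (1.2) has a solution, analytic on $[0,\infty)$, with $V'>0>V''$ and $A<2$. Moreover, $\xi^3V'\to2A^2$ as $\xi\to\infty$, and $Q=V^2/(\xi^3V')$ is strictly decreasing.*

*Proof.* For $\alpha>0$, solve
$$V'(\xi)=\alpha+\int_0^\xi\big(sV'/2-(V/s)^2\big)\,ds,\qquad V(0)=0.$$
Since $V(s)/s$ is an average of $V'$, a contraction argument gives a solution analytic near 0. It depends continuously on α and on the coefficient of $sV'$. It continues up to the first zero $\xi_\alpha\le\infty$ of $V'$, and this zero is simple if it is finite.

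On $(0,\xi_\alpha)$, let a dot denote $\xi\,d/d\xi$, and put
$$Z=\xi V',\qquad p=\frac ZV,\qquad Y=-\frac{\xi V''}{V'}=\frac{V^2}Z-\frac{\xi^2}2,\qquad J=Y-V .$$
Then $dZ/dV=1-V-J$. At a zero of $J$, direct calculation gives
$$\dot J=\frac Vp\big[V-(1-p)(3-p)\big].$$
If $J\ge0$ up to that zero, then $Z\le V-V^2/2$. So $1-p\ge V/2$, and $\dot J<0$. Consequently, $J\ge0$ on $(0,\xi_\alpha)$ implies $J>0$ there.

Let $\mathcal A$ be the open set of α for which $J<0$ somewhere in $(0,\xi_\alpha)$. Near 0 we have $J=(\alpha^2-1)\xi^2/2+O(\xi^3)$. For $\alpha=1$ we have $J=-\xi^3/4+O(\xi^4)$, so $1\in\mathcal A$.

As $\alpha\to\infty$, $V(\cdot/\alpha)$ tends to the solution of $v''=-v^2/\xi^2$ with $v(0)=0$, $v'(0)=1$. Its derivative has a zero. Otherwise $v'\ge\int_\xi^\infty v^2s^{-2}ds\ge v^2/\xi$, which would force $1/v$ to become negative. So for large α we have $V''\le-c\alpha^2$ on $[0,\xi_\alpha]$, and
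$$J=\frac VZ(V-Z)-\frac{\xi^2}2\ge(c\alpha^2-1)\frac{\xi^2}2>0 .$$
Thus $\mathcal A$ is bounded.

Take $\alpha=\sup\mathcal A>1$. Then $\alpha\notin\mathcal A$, so $J>0$. If $\xi_\alpha$ were finite, then $ZJ=V(V-Z)-\xi^2Z/2$ would be positive on $(0,\xi_\alpha]$. By the expansion at 0, this would persist for nearby α, which is impossible. Hence $\xi_\alpha=\infty$.

Now $Y>0$ gives $V''<0$. The identity $V-V^2/2=Z+\int_0^VJ\,dV$ gives $A<2$. The formula
$$V'(\xi)=e^{\xi^2/4}\int_\xi^\infty e^{-s^2/4}\,V^2s^{-2}\,ds$$
gives $\xi^3V'\to2A^2$, that is, $Q\to\frac12$.

Finally, put $B=3-2p-Y$. Then
$$\dot Q=-BQ,\qquad\dot B=\frac{V^2}ZB-2(1-p)(Y+p).$$
If $B\le0$ somewhere, then $B$ is negative and decreasing afterwards, and $Q\to\infty$. Hence $B>0$ everywhere. ∎

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2((0,\infty),\rho\,d\xi)$, where $\rho=e^{-\xi^2/4}$. Let $\mathcal H$ be the corresponding $H^1$ space with $v(0)=0$. It embeds compactly in $L_2(\rho\,d\xi)$, and the standard Poincaré and Hardy inequalities give
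$$\|v\|^2\le2\|v'\|^2,\qquad\|\xi v\|+\|v/\xi\|\le C\|v'\|.\tag{4.1}$$
Put $L=\partial_\xi^2-\frac\xi2\partial_\xi+2V/\xi^2$, and keep the notation $Z=\xi V'$.

**Lemma 4.2.** *We have $LZ=Z$, and $\langle Lv,v\rangle\le-c\|v'\|^2$ for all $v\in\mathcal H$ orthogonal to $Z$.*

*Proof.* The potential term in $\langle Lv,v\rangle$ is at most $C\|v\|\|v'\|$. So $L$ is self-adjoint with compact resolvent, and it suffices to show that $Z$ is the first eigenfunction and that the second eigenvalue ν is negative.

From (1.2) we get $LZ=Z$ and $LV=V^2/\xi^2$. Since $Z>0$, it is the first eigenfunction. The second eigenfunction $e$ changes sign exactly once, say from positive to negative at $\xi_0$.

Suppose $\nu\ge0$, and put
$$F=(L-\nu)V=ZQ\,(1-\nu\xi^2/V).$$
Green's formula gives $\int_{\xi_0}^\infty eF\rho=(\rho Ve')(\xi_0)<0$, so $F>0$ somewhere beyond $\xi_0$. Since $\xi^2/V$ increases, $F(\xi_0)>0$, and $F/Z$ is strictly decreasing as long as it is positive and is nonpositive afterwards.

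With $\kappa=(F/Z)(\xi_0)$, it follows that $(F-\kappa Z)e>0$ for $\xi\ne\xi_0$. This contradicts $\langle F,e\rangle=\langle Z,e\rangle=0$. ∎

## 5. A Liouville theorem for the limit problem

For a continuous function $W$ on $[0,\infty)$ with $W(0)=0$, define its running maximum and its *shadow length* by
$$a(x)=\max_{[0,x]}W,\qquad\Lambda(x)=\sup\{s\ge0:a(x+s)=a(x)\}.$$
If $W$ depends continuously on time, then Λ is upper semicontinuous in $(x,t)$.

**Definition.** An *$N$-solution* on a time interval in $(-\infty,0)$ is a bounded continuous function $W(x,t)$, $x\ge0$, with $W(0,t)=0$ and the following properties.

**(L1)** $\int_0^\infty W_x^2\,dx\le N/\sqrt{-t}$, and $W_t\in L_{2,\rm loc}$.

**(L2)** For a.e. $t$, $g:=W_t-W_{xx}$ is a nonnegative measure on $(0,\infty)$ of mass at most $N/\sqrt{-t}$. The function $G(x)=\int_x^\infty a^2y^{-2}dy-g((x,\infty))$ satisfies
$$0\le G(x)\le\int_x^{x+\Lambda(x)}\frac{a^2}{y^2}\,dy .$$

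**(L3)** For a.e. $t$, $(W_x^2/2)_x=W_tW_x-a^2a_x/x^2$ in distributions on $(0,\infty)$.

Thus $g=a^2/x^2+G_x$. Condition (L2) allows the force in a shadow to be moved to the maximum that casts it. Condition (L3) is the balance of horizontal forces.

**Theorem 5.1.** *For every $N$ there is $\eta_N>0$ with the following property. If $W$ is an $N$-solution on $(-\infty,t_0]$, where $t_0<0$, and $|W-S_0|\le\eta_N$, then $W=S_T$ for some $T>t_0$.*

*Proof.* Constants $C,c$ depend only on $N$. We shall choose $R_0$ large, and then the bound η on $|W-S_0|$ small.

We use the similarity variables of [10]:
$$\xi=x/\sqrt{-t},\qquad\tau=-\log(-t)\le\tau_0,\qquad U(\xi,\tau)=W(x,t),\qquad b=U-V.$$
In these variables, $a$ and Λ refer to $U$, and $G$ stands for $\sqrt{-t}\,G$. Then
$$b_\tau-b_{\xi\xi}+\frac\xi2b_\xi=f+G_\xi,\qquad f=\frac{a^2-V^2}{\xi^2}.\tag{5.1}$$

For σ near 1, we have
$$\langle U(\sigma\,\cdot,\tau_0)-V,Z\rangle=(\sigma-1)\|Z\|^2+o(\sigma-1)+O(\eta).$$
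So after a time translation of size $O(\eta|t_0|)$, we may assume $\langle b(\tau_0),Z\rangle=0$. This changes $N$ and η only by bounded factors. We must now prove $b=0$.

Since $W$ is bounded, it is the Duhamel integral of $g$ from time $-\infty$, with the kernel
$$\Gamma_s(x,y)=K_s(y-x)-K_s(y+x).$$
The mass bound in (L2) then shows that $W$ is locally $\frac12$-Hölder in time, and that $0\le U\le C\xi^{3/4}$. Consequently
$$0\le G\le C\min\{(1+\xi)^{-1},\ \Lambda^{1/2}\}.\tag{5.2}$$

We shall prove the following property for every $R$.

**(P$_R$)** *For all $\tau\le\tau_0$, $U(\cdot,\tau)$ is strictly increasing on $[0,R]$.*

**Step 1: (P$_R$) with $R\ge1$ implies**
$$|b(\xi,\tau)|\le Ce^{-(R^2-\xi^2)/16}.\tag{5.3}$$

Under (P$_R$), both $a-U$ and $G$ vanish for $\xi<R$. By (4.1) and (5.1), we have $b_\tau=Lb+F$ with
$$\|F\|_{\mathcal H'}\le C\eta\|b_\xi\|+C\epsilon_R,\qquad\epsilon_R=e^{-R^2/8}.$$
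Split $b=b_\parallel+b_\perp$ into components parallel and orthogonal to $Z$. Put $M=\|b_\perp\|^2-\|b_\parallel\|^2$. For small η, Lemma 4.2 gives
$$M'\le-c\|b_\xi\|^2+C\epsilon_R^2\le-c'|M|+C\epsilon_R^2 .$$

Since $M$ is bounded as $\tau\to-\infty$, this forces $M\le C\epsilon_R^2$. Since $M(\tau_0)\ge0$, it also forces $M\ge-C\epsilon_R^2$. Hence $\int_{\tau-1}^\tau\|b_\xi\|^2\le C\epsilon_R^2$. Together with $|\frac d{d\tau}\|b\|^2|\le C\|b_\xi\|^2+C\epsilon_R^2$, this gives $\|b(\tau)\|\le C\epsilon_R$.

Finally, (L1) gives
$$b(\xi)^2\le2\|b\|_{L_2(0,\xi)}\|b_\xi\|_{L_2(0,\infty)}\le Ce^{\xi^2/8}\epsilon_R,$$
which is (5.3).

**Step 2: shadows beyond a front cannot destroy monotonicity before it.**

Assume that $R=R_0$, or that $R\ge R_0$ and (P$_R$) holds. A *front* is a nondecreasing 1-Lipschitz function $\mathcal R(\tau)$ with values in $[R,R+1/R]$.

Given a front, write $U=h+k$ with $h=V+h_1+h_2$. Here $h_1,h_2,k$ are the Duhamel integrals from $-\infty$, for the operator on the left of (5.1), of the sources
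$$f,\qquad(G\mathbf 1_{\xi>\mathcal R})_\xi,\qquad(G\mathbf 1_{\xi<\mathcal R})_\xi .$$
We claim that $h$ is $C^1$ in ξ for $\xi<\mathcal R(\tau)$, and that
$$\liminf_{r\downarrow0}\frac{h(\xi+r,\tau)-h(\xi-r,\tau)}{2r}\ge s_R:=\frac{A^2}{4R^3}\qquad\text{for }0<\xi\le\mathcal R(\tau).\tag{5.4}$$

For large $R_0$, Lemma 4.1 gives $V'\ge1.9A^2R^{-3}$ on $[0,R+1]$. To estimate $h_1$ and $h_2$, rescale so that the time in question is $t=-1$. Write $x=\xi$, and denote earlier times by $-1-s$.

*The term $h_1$.* We have
$$\partial_xh_1=\int_0^\infty\!\!\int_0^\infty\partial_x\Gamma_s(x,y)\,f\Big(\frac y{\sqrt{1+s}},\cdot\Big)\frac{dy\,ds}{1+s},\qquad|\partial_x\Gamma_s|\le\frac Cs\,e^{-(x-y)^2/8s}.$$
Since $V$ increases, $|a-V|(\xi)\le\sup_{[0,\xi]}|b|$. So if $|b|\le\beta$ for $\xi\le\xi_1$ at all times, then $|f|\le C\beta^{1/3}\min(\xi^{-3/4},\xi^{-2})$ there. By Hölder's inequality with exponents 5 and 5/4, this part of $f$ contributes at most
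$$C\beta^{1/3}\int_0^\infty s^{-9/10}(1+s)^{-3/5}ds\le C\beta^{1/3}.$$
Taking $\xi_1=\infty$ shows that $h_1$ is $C^1$ in $x$, with $|\partial_xh_1|\le C\eta^{1/3}$. This suffices when $R=R_0$.

Under (P$_R$), take $\xi_1=R/2$ instead. By (5.3), that part contributes at most $Ce^{-R^2/64}$. For $\xi>R/2$, (5.3) and $|b|\le\eta$ give
$$|f|\le C\eta^{1/2}R^{-2}e^{\theta R(\xi-R)},\qquad\theta=\tfrac1{32}.$$
Evaluating the Gaussian integral bounds the remaining contribution by
$$\frac{C\eta^{1/2}}{R^2}\int_0^\infty\exp\Big[\theta R\Big(\frac x{\sqrt{1+s}}-R\Big)+\frac{2\theta^2R^2s}{1+s}\Big]\frac{ds}{\sqrt s\,(1+s)}.$$
Since $x\le R+1/R$, the exponent is at most $\theta-\theta R^2s/(4(1+s))$. So this contribution is at most $C\eta^{1/2}R^{-3}$.

In both cases, our choice of $R_0$ and η gives $|\partial_xh_1|\le0.05A^2R^{-3}$.

*The term $h_2$.* At time $-1-s$, the front is at
$$m(s)=\sqrt{1+s}\;\mathcal R(\tau-\log(1+s)).$$
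Put $\omega=0.45R$. For large $R_0$,
$$m(s)-x\ge\omega s\quad(s\le\tfrac1{10}),\qquad m(s)-x\ge1+\sqrt{2s}\quad(s\ge\tfrac1{10}).\tag{5.5}$$
In particular, $m(s)\ge\mathcal R(\tau)$, so $h_2$ is smooth in $x$ for $x<\mathcal R(\tau)$.

The symmetric difference quotient of $h_2$ is $\int_0^\infty I(s)\,ds$, where
$$I(s)=-\int_{m(s)}^\infty\kappa'(y)\,G\,dy,\qquad\kappa(y)=\frac{\Gamma_s(x+r,y)-\Gamma_s(x-r,y)}{2r}.$$
Here $G$ is taken in the original variables, at time $-1-s$. The function κ is nonnegative for $y\ge x$ and nonincreasing for $y\ge x+r+\sqrt{2s}$.

Fix $s_1$ slightly larger than $2/\omega^2$. By (5.5) and $G\ge0$, we have $I(s)\ge0$ for all $s\ge s_1$ once $r$ is small.

For $s<s_1$, integrate by parts. Since $G\ge0$ and $dG\ge-a^2y^{-2}dy$,
$$I(s)\ge-\frac{(A+\eta)^2}{R^2}\int_{m(s)}^\infty\kappa\,dy .$$
As $r\to0$, the last integral tends to $K_s(m-x)+K_s(m+x)$, and it is bounded by $Cs^{-1/2}$. The second term is at most $K_s(R)$, and its time integral over $(0,s_1)$ is exponentially small in $R$. For the first term, (5.5) gives $K_s(m-x)\le K_s(\omega s)$, and
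$$\int_0^{2/\omega^2}K_s(\omega s)\,ds=\frac{\operatorname{erf}(1/\sqrt2)}\omega<\frac{1.52}R .$$

Let $s_1\downarrow2/\omega^2$. The lower symmetric derivative of $h_2$ is then at least $-1.6A^2R^{-3}$. Since $1.9-0.05-1.6=\frac14$, this proves (5.4).

**Step 3: short shadows are absent.**

In the setting of Step 2, there is $\Lambda_R>0$ with the following property.

*If $\Lambda\le\Lambda_R$ on $\{\xi<\mathcal R(\tau),\ \tau\le\bar\tau\}$, then $U(\cdot,\tau)$ is strictly increasing on $[0,\mathcal R(\tau)]$ for all $\tau\le\bar\tau$.*

Let $\Sigma(\tau)=\{\xi<\mathcal R(\tau):\Lambda>0\}$. This is a countable disjoint union of intervals $[\alpha,\beta)$ with $U(\beta)\le U(\alpha)$. On each of them, (5.4) gives $k(\alpha)-k(\beta)\ge s_R(\beta-\alpha)$. By Cauchy–Schwarz,
$$|\Sigma(\tau)|\le C_R\|k_\xi(\tau)\|^2 .$$

On the other hand, the equation for $k$, (4.1) and (5.2) give
$$\frac d{d\tau}\|k\|^2+\|k_\xi\|^2\le C\|G\mathbf 1_{\xi<\mathcal R}\|^2\le C\Lambda_R|\Sigma(\tau)| .$$
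Choose $\Lambda_R$ so that the right side is at most $\frac12\|k_\xi\|^2$. Then $\frac d{d\tau}\|k\|^2\le-\frac14\|k\|^2$ on $(-\infty,\bar\tau]$. Since $k$ is bounded, $k=0$ there. So $U=h$, and (5.4) applies.

**Step 4: maxima are symmetric along almost every line.**

*For a.e. $c\in\mathbb R$, the following holds at every point of the line $\xi=c+\tau$ with $\xi>0$ and $\tau\le\tau_0$. If ξ is a local maximum point of $U(\cdot,\tau)$, then*
$$\limsup_{r\downarrow0}\frac{U(\xi+r,\tau)-U(\xi-r,\tau)}{2r}\le0 .\tag{5.6}$$

Let $F(c,\tau)$ be the value of $|W_t|$ at the point with similarity coordinates $(c+\tau,\tau)$. Let $F_r(\tau)$ be its average in the first variable over $(c-r,c+r)$. By the vector-valued Lebesgue differentiation theorem, for a.e. $c$ the functions $F_r$ converge in $L_{2,\rm loc}(d\tau)$ as $r\to0$. Fix such a $c$, and let $(x_*,t_*)$ be a local maximum point on the line.

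Fix $\theta\in(0,1)$, and put $I_r=[t_*-\theta r^2,t_*]$. The average over $t\in I_r$ of $\int_{|x-x_*|<r}|W_t|\,dx$ is at most $C\theta^{-1/2}\|F_{Cr}\|_{L_2(I_r)}$, where $C$ may depend on the point. This tends to 0, because $F_r$ converges in $L_{2,\rm loc}$ and $|I_r|\to0$. So there are times $t_r\in I_r$, at which (L2) and (L3) hold, such that
$$\int_{|x-x_*|<r}|W_t(x,t_r)|\,dx\to0 .$$

Put $p=W_x(\cdot,t_r)$ on this interval. By (L2), $p'\le W_t$ as measures. By (L3) and $0\le a_x\le|p|$, the function $|p|$ is absolutely continuous, with $\big||p|'\big|\le|W_t|+C$. Hence there are $P_r\ge0$ and $e_r\to0$ such that
$$\big||p|-P_r\big|\le e_r,\qquad p(x_2)\le p(x_1)+e_r\quad\text{for a.e. }x_1<x_2 .$$
By Hölder continuity in time, $|W(x,t_r)-W(x,t_*)|\le C\sqrt\theta\,r$.

If $P_r\le2e_r$, then $\int_{x_*-r}^{x_*+r}p\le6e_rr$.

Otherwise $p$ cannot pass from negative to positive values. So there is $\sigma\in[0,r]$ with $p>0$ on $(x_*,x_*+\sigma)$ and $p<0$ on $(x_*+\sigma,x_*+r)$. Since $x_*$ is a local maximum point at time $t_*$, we have $(P_r-e_r)\sigma\le C\sqrt\theta\,r$. Therefore
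$$\int_{x_*-r}^{x_*+r}p\le(P_r+e_r)(r+\sigma)-(P_r-e_r)(r-\sigma)\le(4e_r+C\sqrt\theta)\,r .$$

In both cases, return to time $t_*$, let $r\to0$, and then let $\theta\to0$. This proves (5.6).

**Step 5: conclusion.**

Since $V$ is strictly increasing and $|a-V|\le\eta$, we have $\Lambda\le\Lambda_{R_0}$ for $\xi\le R_0$ when η is small. Step 3, with the constant front $R_0$, gives (P$_{R_0}$).

Now assume (P$_R$) for some $R\ge R_0$. Choose $\tau_1<\tau_0$ so that Step 4 applies to the line $\xi=R+\tau-\tau_1$. Use the front
$$\mathcal R(\tau)=R+\min\{(\tau-\tau_1)_+,\ 1/R\},$$
and put $\tau_2=\min(\tau_0,\tau_1+1/R)$. Let $\tau_*\in[\tau_1,\tau_2]$ be the supremum of the times $\bar\tau\le\tau_2$ such that $U(\cdot,\tau)$ is strictly increasing on $[0,\mathcal R(\tau)]$ for all $\tau\le\bar\tau$.

The source of $k$ vanishes before $\tau_*$, so $U=h$ at time $\tau_*$. By (5.4), $U(\cdot,\tau_*)$ is strictly increasing on $[0,\mathcal R(\tau_*)]$. By (5.4) and (5.6), the endpoint $\mathcal R(\tau_*)$ is not a local maximum point. So $\Lambda(\cdot,\tau_*)=0$ on the closed interval $[0,\mathcal R(\tau_*)]$.

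Suppose $\tau_*<\tau_2$. By upper semicontinuity, $\Lambda\le\Lambda_R$ for $\xi\le\mathcal R(\tau)$ during a short time after $\tau_*$. Step 3 then contradicts the definition of $\tau_*$. Hence $\tau_*=\tau_2$.

Almost every $\tau_1$ is allowed. Given $\tau\le\tau_0$, let $\tau_1\downarrow\tau-1/R$ through allowed values. This proves (P$_{R+1/R}$). By iteration, (P$_R$) holds for all $R$, and (5.3) gives $b=0$. ∎

## 6. Proof of Theorem B

In this section all membranes are symmetric about $\ell/2$. We remove the one unstable direction by a topological shooting argument, in the spirit of [12].

### 6.1 The energy of a steep boundary layer

For bounded $W$ with $W(0)=0$ and $W'\in L_2(0,\infty)$, put
$$\mathcal P(W)=\int_0^\infty\frac{a^3}{3\xi^2}\,d\xi .$$

**Lemma 6.1.** *Let $r_n\to0$, and let $w_n\le H-\delta$ be symmetric and admissible, with forces $g[w_n]$. Put*
$$W_n(\xi)=w_n(\min(r_n\xi,\ell/2)),\qquad g_n(\xi)=r_n^2\,g[w_n](r_n\xi).$$
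*Suppose that $\int W_n'^2\le N$ and that $W_n$ converges locally uniformly to a bounded function $W$. Then*
$$\frac{r_n}2\mathcal D(w_n)\to\mathcal P(W),\qquad\int\chi\,g_nW_n'\to\int\chi\,\frac{a^2a'}{\xi^2}\quad\text{for }\chi\in C_c^\infty(0,\infty).$$
*Both sequences are bounded in terms of $N,\delta,H,\ell$ and χ.*

*Proof.* The bounds follow from Lemma 2.4(a) and (2.4).

*Upper bound.* Fix $j$. Choose a strictly increasing piecewise linear function $\tilde a>a$, with $\tilde a\le a+1/j$ on $[0,j]$ and $\tilde a\ge H$ on $[j+1,\infty)$. For large $n$,
$$W_n\le\bar a:=\min(\sqrt{N\xi},\tilde a).$$
The inverse $X$ of $\bar a$ is Lipschitz on $[0,H]$ and equals $y^2/N$ near 0.

As in Lemma 2.4(a), apply Dirichlet's principle, now with $\Phi=y\,(1-x/(r_nX(y)))_+$. Its $y$-derivative is bounded independently of $n$. We obtain
$$\limsup\frac{r_n}2\mathcal D(w_n)\le\int_0^H\frac{y^2}{X(y)}\,dy=\int_0^\infty\frac{\min(\bar a,H)^3}{3\xi^2}\,d\xi .$$
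The right side tends to $\mathcal P(W)$ as $j\to\infty$.

*Lower bound and strong convergence.* For $0<y<H$, let $X_n(y)$ be the first point where $W_n=y$, with $X_n(y)=\infty$ if there is none. Put
$$\Phi_n(\xi,y)=\varphi_n(r_n\xi,y),\qquad\Psi_n=-\frac y{X_n(y)}\mathbf 1_{\{y>0,\ \xi<X_n(y)\}}.$$
Integrate over the left half of the device. Since $\Phi_n(0,y)=y$, and $\Phi_n(X_n(y),y)=0$ when $X_n(y)<\infty$,
$$\iint\Psi_n\,\partial_\xi\Phi_n=\iint\Psi_n^2=\int_0^H\frac{y^2}{X_n}\,dy=\mathcal P(W_n).$$
Hence
$$\frac{r_n}2\mathcal D(w_n)-\mathcal P(W_n)=\iint|\partial_\xi\Phi_n-\Psi_n|^2+r_n^2|\partial_y\Phi_n|^2 .$$
By dominated convergence, $\mathcal P(W_n)\to\mathcal P(W)$. Together with the upper bound, this proves the first limit and shows that the right side tends to 0.

Now (2.4) gives
$$\int\chi g_nW_n'=\iint\chi'\Psi_n^2+o(1)=\int_0^H\chi(X_n)\frac{y^2}{X_n^2}\,dy+o(1)=\int\chi\,\frac{(a_n^3)'}{3\xi^2}+o(1),$$
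where $a_n$ is the running maximum of $W_n$. The second limit follows after an integration by parts. ∎

### 6.2 Trapped solutions

Let $A<A'<H$ and $\delta=H-A'$. We shall choose small constants in the order $\eta,\eta',\eta_0$, with $\eta<\min(\frac18,A'-A,V(1)/2)$.

Consider symmetric admissible data such that, for some $r_0\in(0,\eta_0)$,
$$\sup_{[0,\ell/2]}|w_0(x)-V(x/r_0)|<\eta_0,\qquad r_0\int_0^\ell w_0'^2<1+2\int_0^\infty V'^2 .\tag{6.1}$$
This set is relatively open. For all small $r_0$ it contains $V\big(\frac\ell{\pi r_0}\sin\frac{\pi x}\ell\big)$, which is the example in Theorem B.

For $T\in[r_0^2/2,2r_0^2]$, put
$$r(t)=\sqrt{T-t},\qquad\beta_T(t)=\sup_{[0,\ell/2]}|w(\cdot,t)-S_T(\cdot,t)|,\qquad\mu_T(t)=w(r(t),t)-V(1).$$
Say that $w$ is *trapped on $[0,t']$* if $t'<\min(T,T_m)$ and $\beta_T\le\eta$ on $[0,t']$.

While $w$ is trapped, we have $-1\le w\le H-\delta$, and $w\le\frac14$ on $\{d\le r(t)/(8V'(0))\}$. Also $E(0)\le C/r_0\le C/r(t)$. Lemma 2.4(a) with $A_1=\frac13$, together with (2.6) and (2.2), gives
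$$\|w_x(t)\|_2^2+\int_0^t\|w_t\|_2^2+\|g(t)\|_1\le\frac N{r(t)} .\tag{6.2}$$
Here $N$ is independent of $\eta,\eta',\eta_0$.

Enlarge $N$ so that $S_\theta$ is an $N$-solution on $(-\infty,t]$ whenever $(\theta-t)/(-t)\in[\frac12,2]$. Then fix $\eta\le\eta_N$.

**Lemma 6.2.** *Take a sequence of such solutions $w_n$, with parameters $T_n$, trapped on $[0,t_n']$. Let $t_n\le t_n'$ and $r_n=\sqrt{T_n-t_n}$. Suppose that $\eta_0\to0$ along the sequence, or that $T_n/r_n^2\to\infty$. Put*
$$W_n(x,t)=w_n(r_nx,\ T_n+r_n^2t).$$
*Then, along a subsequence, there is θ such that $W_n-S_\theta\to0$ on the rescaled trapped intervals, uniformly on compact subsets of $[0,\infty)\times(-\infty,0)$.*

*Proof.* In either case $r_n\to0$. Pass to a subsequence along which the endpoints of the rescaled intervals converge, to $t^-\in[-\infty,-1]$ and $t^+\in[-1,0]$.

By (6.2), the $W_n$ are locally equicontinuous. A subsequence converges to a function $W$ that satisfies (L1) and $|W-S_0|\le\eta$. Its force $g=W_t-W_{xx}$ is nonnegative and has the mass bound in (L2).

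*Proof of (L3).* The second derivatives $\partial_x^2W_n$ are bounded in $L_{1,\rm loc}$. Uniform convergence and an integration by parts therefore give $\partial_xW_n\to W_x$ strongly in $L_{2,\rm loc}$. Multiply the equation for $W_n$ by $\partial_xW_n$ and a test function, and pass to the limit using Lemma 6.1. This gives (L3).

*Proof of (L2).* Apply (2.5) with $\tilde w=w_n+\zeta(d(\cdot)/r_n)$, where $\zeta\in C_c^\infty(0,\infty)$ and $|\zeta|<\delta/2$. Integrate against a nonnegative function of time and use Lemma 6.1. For a.e. $t$ we obtain
$$\int\zeta\,dg\le\mathcal P(W+\zeta)-\mathcal P(W).$$
By separability, the exceptional set of times can be taken independent of ζ.

Let $\mathcal M(x)$ be the set of maximum points of $W$ on $[0,x]$. Replace ζ by $\pm s\zeta$ and let $s\downarrow0$. This gives
$$\int\frac{a^2}{x^2}\min_{\mathcal M(x)}\zeta\;dx\le\int\zeta\,dg\le\int\frac{a^2}{x^2}\max_{\mathcal M(x)}\zeta\;dx .$$
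Now let $0\le\zeta\uparrow\mathbf 1_{(x_0,\infty)}$. We have $\mathcal M(x)\subset[0,x_0]$ for $x\le x_0$, and $\mathcal M(x)\subset(x_0,\infty)$ for $x>x_0+\Lambda(x_0)$. This gives both inequalities in (L2).

*Identification of the limit.* If $t^->-\infty$, then (6.1) gives $W(\cdot,t^-)=S_\theta(\cdot,t^-)$ for some θ with $(\theta-t^-)/(-t^-)\in[\frac12,2]$. Extend $W$ to earlier times by $S_\theta$. The ratio $(\theta-t)/(-t)$ moves monotonically towards 1 as $t$ decreases, so the extension stays within η of $S_0$.

In all cases we have an $N$-solution defined back to $t=-\infty$, and Theorem 5.1 applies. ∎

In Lemma 6.2, $\mu_{T_n}(t_n)\to V((1+\theta)^{-1/2})-V(1)$. Since $V'(1)>0$ and $\xi V'$ is bounded, for small $\eta'$ we have
$$|\mu_{T_n}(t_n)|\le\eta'\ \text{ for all }n\quad\Longrightarrow\quad\sup_x|S_\theta(x,-1)-V(x)|\le C_0\eta' .\tag{6.3}$$
The constant $C_0$ depends only on $V$. We require $C_0\eta'\le\eta/2$.

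**Lemma 6.3.** *For small $\eta_0$, every solution trapped on $[0,t']$ has the following two properties.*

*(i) If $|\mu_T|\le\eta'$ on $[0,t']$, then $\beta_T(t')<\eta$.*

*(ii) $\mu_T$ does not take both values $\eta'$ and $-\eta'$ on $[0,t']$.*

*Proof.* We argue by contradiction along sequences with $\eta_0\to0$.

(i) Suppose $|w_n(x_n,t_n)-V(x_n/r_n)|=\eta$, where $t_n=t_n'$ and $x_n\le\ell/2$. Lemma 6.2 and (6.3) force $x_n/r_n\to\infty$. So $V(x_n/r_n)\to A$.

Fix a large $M$. For large $n$, define $s_n\in[0,t_n]$ by
$$\sqrt{T_n-s_n}=\min\big(x_n/M,\ \sqrt{T_n}\big).$$
On $[x_n/2,3x_n/2]$ we have
$$|w_n(\cdot,s_n)-A|\le C_0\eta'+C/M+o(1).$$
This follows from (6.1) if $s_n=0$. Otherwise it follows from Lemma 6.2 and (6.3), applied at the times $s_n$.

Apply Duhamel's formula on $[s_n,t_n]$. This time interval has length at most $(x_n/M)^2$. There are three contributions to $w_n(x_n,t_n)$.

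- The heat evolution of $w_n(\cdot,s_n)$ is within $C_0\eta'+C/M+o(1)$ of $A$.
- The force on $\{d\ge x_n/2\}$ has mass at most $C/x_n$, by Lemma 2.4(b). The kernel is at most $C(t_n-s)^{-1/2}$, so this part contributes at most $C/M$.
- The force on $\{d<x_n/2\}$ has mass at most $N(t_n-s)^{-1/2}$, by (6.2). The kernel there is at most $C/x_n$, so this part also contributes at most $C/M$.

Hence $\eta\le C_0\eta'+C/M$. This is false for large $M$.

(ii) Suppose $\mu_{T_n}$ passes from $\eta'$ to $-\eta'$. Choose $t_n<t_n'$ with
$$\mu_{T_n}(t_n)=\eta',\qquad\mu_{T_n}(t_n')=-\eta',\qquad\mu_{T_n}\le\eta'\ \text{ on }[t_n,t_n'].$$
Apply Lemma 6.2. Equicontinuity gives $t^+>-1$.

The rescaled functions $\mu_{T_n}$ converge to $V\big(\sqrt{-t/(\theta-t)}\big)-V(1)$. This equals $\eta'>0$ at $t=-1$, so $\theta<0$. The limit is then strictly increasing in $t$, which contradicts $\mu_{T_n}\le\eta'$. The passage from $-\eta'$ to $\eta'$ is excluded in the same way. ∎

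### 6.3 Choice of the blow-up time

Fix data satisfying (6.1), and let
$$\mathcal T=[r_0^2(1-c\eta),\ r_0^2(1+c\eta)].$$
Choose $c$, then $\eta'$, then $\eta_0$ small. We can arrange that $\beta_T(0)<\eta$ for all $T\in\mathcal T$, that $\mu_T(0)>\eta'$ at the right endpoint, and that $\mu_T(0)<-\eta'$ at the left endpoint.

Let $\mathcal T_\pm$ be the set of $T\in\mathcal T$ for which there is $t<\min(T,T_m)$ with $\beta_T<\eta$ on $[0,t]$ and $\pm\mu_T(t)>\eta'$. These two sets are nonempty and relatively open. By Lemma 6.3(ii) they are disjoint. So some $T\in\mathcal T$ lies in neither.

For this $T$, Lemma 6.3(i) shows that $\beta_T$ never reaches η before time $\min(T,T_m)$. If $T_m<T$, then (6.2) contradicts Proposition 3.1. Hence $T_m\ge T$. On the other hand,
$$w(\sqrt{T-t},t)\ge V(1)-\eta>0\qquad\text{and}\qquad w(0,t)=0,$$
so the slope is unbounded as $t\to T$. Therefore $T_m=T$, and $w\le A+\eta<A'$ on $[0,T_m)$.

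Finally, take any sequence $t_n\to T$. Apply Lemma 6.2 to this one solution, with $t_n'$ chosen so that $t^+=0$. The limit $S_\theta$ exists for all $t<0$ and stays within $\eta<A$ of $S_0$. This forces $\theta=0$. Hence
$$w(\xi\sqrt{T-t},t)\to V(\xi)\qquad\text{locally uniformly in }\xi\ge0.$$
The change of variables in Section 2 preserves the similarity variable ξ. Undoing it gives Theorem B. ∎
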